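# Classifying 2-bundles by averaging: a short proof of the Baez–Stevenson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Stevenson's theorem states that the Čech cohomology $\check H^1(M,\mathcal G)$ with coefficients in a well-pointed topological 2-group is in bijection with $[M,B|\mathcal G|]$. We give a short, direct proof, valid for every paracompact Hausdorff space $M$, with or without good covers. Maps into Segal's group $EH$ can be averaged with a partition of unity, and this average is a group homomorphism even when $H$ is nonabelian. One average proves surjectivity, and a second proves injectivity.

## 1. Introduction

Let $|\mathcal G|$ denote the geometric realization of the nerve of a topological 2-group $\mathcal G$. It is a topological group.

**Theorem.** *Let $\mathcal G$ be a well-pointed topological 2-group and let $M$ be a paracompact Hausdorff space. There are bijections, natural in $M$,*
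$$\check H^1(M,\mathcal G)\;\cong\;\check H^1(M,|\mathcal G|)\;\cong\;[M,B|\mathcal G|].$$

### Previous results

Jurčo [J] asserted this classification and sketched an argument. It is the main theorem of Baez and Stevenson [BS], who assume in addition that $M$ admits good covers. Their argument is the most elementary one I know of. Writing $\mathcal G$ as a crossed module $t\colon H\to G$, they pass through the cohomology of an intermediate 2-group $H\to EH\rtimes G$. They use lifts along Hurewicz fibrations over good covers, an exact sequence in nonabelian cohomology, and the vanishing of $\check H^1(M,EH)$. Two steps of that argument need repair as written (see Remark 3).

Stevenson [St] proved a much more general theorem, for simplicial parametrized groups over paracompact spaces, with cohomology defined by hypercovers. It needs no good covers. Its proof uses the homotopy theory of simplicial presheaves, total décalage, and the realization theorem for simplicial principal bundles of [RS].

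Baas, Bökstedt and Kro [BBK] classify 2-bundles up to concordance, which is a priori a different relation. Over manifolds there are general concordance classifications in [BBP] and [SS, Theorem 4.1.12].

### What is new

The contribution is the proof. In view of [St], I do not claim the removal of good covers as a new result.

The new ingredient is a multiplicative, equivariant average $\langle\,\cdot\,\rangle_l$ for $EH$-valued maps (Lemma 2). It turns a $\mathcal G$-cocycle $(g_{ij},h_{ijk})$ into the transition functions of an ordinary $|\mathcal G|$-bundle, on the same cover, by the formula
$$\gamma_{ij}=\pi\big(\langle h_{ijl}\rangle_l\;g_{ij}\big),$$
where $\pi\colon EH\rtimes G\to|\mathcal G|$ is the natural homomorphism.

The proof uses no intermediate cohomology set, exact sequence, good cover, hypercover or model category. The only results quoted are three classical facts about spaces and ordinary groups. They are stated in Section 2, and all three are also used in [BS].

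### What is borrowed

The presentation of $|\mathcal G|$ as a quotient of $EH\rtimes G$ comes from [BS, Lemma 1]; see also [J]. Obtaining a crossed-module cocycle from lifted transition functions is the idea of [BS, Lemma 2], attributed there to Breen, and is developed generally in [AN]. What we need of both is proved below.

Averaging over one index is the usual proof that fine sheaves are acyclic [BT, §8]. For *abelian* $H$, the acyclicity of $EH$-valued maps is classical [Se2], and explicit constructions appear in [Ga] and [XP].

## 2. Conventions and classical facts

As in [BS], spaces are compactly generated and weak Hausdorff. All maps are continuous.

A topological 2-group $\mathcal G$ is given by a crossed module. This is a homomorphism $t\colon H\to G$ of topological groups, together with an action of $G$ on $H$ by automorphisms, such that
$$t({}^gh)=g\,t(h)\,g^{-1},\qquad {}^{t(h)}h'=hh'h^{-1}.$$
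The second equation is the Peiffer identity. The group of objects of $\mathcal G$ is $G$, and the group of arrows is $H\rtimes G$. The arrow $(h,g)$ goes from $g$ to $t(h)g$, and we call $h$ its *label*. Composition is $(h',t(h)g)\circ(h,g)=(h'h,g)$.

A group is *well pointed* if the inclusion of its identity is a closed cofibration. The 2-group $\mathcal G$ is well pointed if $G$ and $H$ are.

Let $\{U_i\}$ be an open cover of $M$, with intersections $U_{ij}$, $U_{ijk}$, and so on. A *$\mathcal G$-cocycle* consists of maps $g_{ij}\colon U_{ij}\to G$ and $h_{ijk}\colon U_{ijk}\to H$ with
$$t(h_{ijk})\,g_{ij}g_{jk}=g_{ik},\qquad h_{ijl}\;{}^{g_{ij}}h_{jkl}=h_{ikl}\,h_{ijk}. \tag{1}$$
A *coboundary* from $(g,h)$ to $(g',h')$ consists of maps $f_i\colon U_i\to G$ and $b_{ij}\colon U_{ij}\to H$ with
$$t(b_{ij})\,g_{ij}f_j=f_i\,g'_{ij},\qquad b_{ik}\,h_{ijk}={}^{f_i}h'_{ijk}\;b_{ij}\;{}^{g_{ij}}b_{jk}. \tag{2}$$
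These are the triangle, tetrahedron, square and prism of [BS, §4], read with the composition rule above. (The tetrahedron equation is printed in [BS] with its composites in the opposite, diagrammatic, order.)

We write $\sim$ between cocycles whose restrictions to some common refinement are related by a coboundary. The set of classes is the direct limit $\check H^1(M,\mathcal G)$. Requiring cocycles to be normalized gives the same set (Remark 1). The case $H=1$ is ordinary Čech cohomology with coefficients in a group.

For a topological group $L$, let $E_\bullet L$ be the simplicial group with $E_nL=L^{n+1}$, whose faces and degeneracies delete and repeat entries [Se1]. Its realization is $EL$. Let $BL$ be the realization of the nerve of $L$. The map $EL\to BL$ is the realization of
$$(a_0,\dots,a_n)\longmapsto(a_1a_0^{-1},\dots,a_na_{n-1}^{-1}).$$

We use the following facts.

- **(F1)** Geometric realization of simplicial spaces preserves finite products and pullbacks [M1, §11].
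- **(F2)** If $L$ is a well-pointed group, then $EL\to BL$ is a locally trivial principal $L$-bundle. Pulling it back gives a bijection $[M,BL]\cong\check H^1(M,L)$ for every paracompact Hausdorff space $M$. See [M2, Theorem 8.2] with [D], or [RS, Theorem 1].
- **(F3)** Closed cofibrations are stable under pushouts and under finite or countable composition. If $A\subset X$ and $B\subset Y$ are closed cofibrations, then so is $A\times Y\cup X\times B\subset X\times Y$ [S].

## 3. Two lemmas

From now on $\mathcal G$ and $M$ are as in the Theorem. Put
$$K=|\mathcal G|,\qquad E=EH,\qquad P=E\rtimes G,$$
where $G$ acts on $E_\bullet H$ entry by entry. These are topological groups by (F1). The 0-skeleton of $E$ is the subgroup $H$.

We regard $E$ and $G$ as subgroups of $P$, write elements of $P$ as $eg$, and let $q\colon P\to G$ be the projection. Define
$$\nu\colon H\to P,\qquad \nu(h)=h^{-1}\,t(h),$$
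where $h^{-1}\in E$ and $t(h)\in G$. Then $\nu$ is a topological embedding and $q\nu=t$.

**Lemma 1.**

(a) *The map $\nu$ is a homomorphism, its image commutes with $E$, and $p\,\nu(h)\,p^{-1}=\nu({}^{q(p)}h)$ for all $p\in P$.*

(b) *There is a homomorphism $\pi\colon P\to K$ with kernel $\nu(H)$ that has a local section near every point of $K$.*

(c) *The group $K$ is well pointed.*

*Proof.* (a) The Peiffer identity, applied entry by entry, gives ${}^{t(h)}e=heh^{-1}$ for $e\in E$. So $\nu(h)$ commutes with $E$, and hence
$$\nu(h)\nu(h')=h'^{-1}\nu(h)\,t(h')=\nu(hh').$$
The conjugation formula holds for $p\in E$ by this commutation, and for $p\in G$ by equivariance of $t$.

(b) Send $(a_0,\dots,a_n;g)\in E_nH\rtimes G$ to the string of arrows
$$t(a_0)g\to t(a_1)g\to\cdots\to t(a_n)g$$
with labels $a_1a_0^{-1},\dots,a_na_{n-1}^{-1}$. This is a simplicial map to the nerve of $\mathcal G$. It is a homomorphism, because in $H\rtimes G$ the crossed module identities give
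$$\big(ba^{-1},\,t(a)g\big)\,\big(b'a'^{-1},\,t(a')g'\big)=\big((b\,{}^gb')(a\,{}^ga')^{-1},\;t(a\,{}^ga')\,gg'\big).$$
Let $\pi$ be its realization.

Recording only the labels of a string defines a map $K\to BH$. Given $(a_0,\dots,a_n)$, each string with labels $a_ra_{r-1}^{-1}$ arises from exactly one $g$, namely $t(a_0)^{-1}$ times its first object. So the square
$$\begin{array}{ccc}P&\xrightarrow{\;eg\,\mapsto\, e\;}&E\\ {\scriptstyle\pi}\big\downarrow&&\big\downarrow\\ K&\longrightarrow&BH\end{array}$$
is a pullback in each simplicial degree, and therefore a pullback by (F1).

By (F2), $\pi$ has local sections. If $\pi(eg)=1$, then $e$ lies over the base point of $BH$, so $e\in H$. For $e\in H$ we have $\pi(eg)=t(e)g$ in the 0-skeleton $G\subset K$. Hence $\ker\pi=\nu(H)$.

(c) The space $K$ is built from $G$ by attaching $H^n\times G\times\Delta^n$, for $n=1,2,\dots$, along the subspace where some label is $1$ or the last coordinate lies in $\partial\Delta^n$. By (F3), these subspace inclusions are closed cofibrations, and so is the composite $\{1\}\subset G\subset K$. ∎

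**Lemma 2 (averaging).** *Let $\{U_l\}$ be an open cover of $M$. To each open set $V\subset M$ and each family of maps $a_l\colon V\cap U_l\to E$ one can assign a map $\langle a_l\rangle_l\colon V\to E$, compatibly with restriction in $V$, so that*
$$\langle a_l\,a'_l\rangle_l=\langle a_l\rangle_l\,\langle a'_l\rangle_l,\qquad \langle{}^{g}a_l\rangle_l={}^{g}\langle a_l\rangle_l,\qquad \langle a\rangle_l=a$$
*whenever $g\colon V\to G$ and $a\colon V\to E$ do not depend on $l$.*

Here is the idea. A point of $E$ can be pictured as a step function $[0,1)\to H$, with pointwise multiplication [Se2]. Given a partition of unity $\{\rho_l\}$, cut $[0,1)$ into consecutive intervals of lengths $\rho_l(x)$. The average at $x$ is the step function that agrees with $a_l(x)$ on the $l$-th interval. The proof says this simplicially, which makes continuity automatic.

*Proof.* Totally order the indices. For a finite nonempty set $S$ of indices, the simplex $\Delta^S$ is the realization of the simplicial set whose $n$-simplices are the sequences $l_0\le\dots\le l_n$ in $S$. Write $a(r)$ for the $r$-th entry of $a\in E_nH$. By (F1), the simplicial map
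$$\big((l_0,\dots,l_n),\,(a_l)_{l\in S}\big)\longmapsto\big(a_{l_0}(0),\,a_{l_1}(1),\,\dots,\,a_{l_n}(n)\big)$$
realizes to a map $\mu_S\colon\Delta^S\times E^S\to E$. It has two properties:

- Each $\mu_S(w,-)\colon E^S\to E$ is a $G$-equivariant homomorphism that sends a constant family to its value.
- If $w$ lies in the face $\Delta^T$, where $T\subset S$, then $\mu_S(w,a)=\mu_T(w,a|_T)$.

Indeed, these are identities between maps out of finite products. They are evident from the formula in each degree, so they pass to realizations by (F1).

Choose a partition of unity $\{\rho_l\}$ whose supports $C_l\subset U_l$ form a locally finite family. For $x\in V$ put
$$\langle a_l\rangle_l(x)=\mu_S\big((\rho_l(x))_{l\in S},\,(a_l(x))_{l\in S}\big),$$
where $S$ is any finite set with $\{l:x\in C_l\}\subset S\subset\{l:x\in U_l\}$. By the second property, the value does not depend on $S$. The set $S=\{l:x_0\in C_l\}$ is admissible for all $x$ near $x_0$, so the map is continuous. The first property gives the three identities. ∎

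## 4. Proof of the Theorem

Lemma 1(c) and (F2) give $\check H^1(M,K)\cong[M,BK]$. It remains to compare $K$-cocycles with $\mathcal G$-cocycles.

Call a family of maps $p_{ij}\colon U_{ij}\to P$ a *lift* if $\pi p=(\pi p_{ij})$ is a $K$-cocycle. Since $\ker\pi=\nu(H)$, this means that
$$\nu(h_{ijk})\,p_{ij}p_{jk}=p_{ik} \tag{3}$$
for unique maps $h_{ijk}\colon U_{ijk}\to H$. Put $g_{ij}=q(p_{ij})$ and $c(p)=(g,h)$.

Then $c(p)$ is a $\mathcal G$-cocycle. Applying $q$ to (3) gives the first equation of (1). Expanding $p_{il}$ in two ways gives the second:
$$\nu\big(h_{ijl}\,{}^{g_{ij}}h_{jkl}\big)\,p_{ij}p_{jk}p_{kl}=p_{il}=\nu\big(h_{ikl}h_{ijk}\big)\,p_{ij}p_{jk}p_{kl}.$$

Both $\pi p$ and $c(p)$ are compatible with refinement and with pullback. So it suffices to show that
$$\Phi\colon\check H^1(M,K)\to\check H^1(M,\mathcal G),\qquad[\pi p]\mapsto[c(p)]$$
is a well-defined bijection.

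### Step 1. Every $K$-cocycle has a lift after refinement

This is the standard shrinking argument. Let $\gamma$ be a $K$-cocycle on $\{U_i\}$, and take $\rho_i$ and $C_i$ as above. For each $x\in M$ choose an index $r(x)$ with $\rho_{r(x)}(x)>0$. Then choose an open neighbourhood $V_x\subset C_{r(x)}$ of $x$ so small that:

- $V_x$ misses every $C_j$ that does not contain $x$;
- for each of the finitely many $j$ with $x\in C_j$, the map $\gamma_{r(x)j}$ is defined on $V_x$ and lifts to $P$ there.

If $V_x$ meets $V_y$, then it meets $C_{r(y)}$, so $x\in C_{r(y)}$. Hence $\gamma_{r(x)r(y)}$ lifts to $P$ on $V_x\cap V_y$.

### Step 2. $\Phi$ is well defined

Suppose $\pi p\sim\pi p'$. After refining, there are maps $\kappa_i\colon U_i\to K$ with $\pi(p_{ij})\,\kappa_j=\kappa_i\,\pi(p'_{ij})$. After refining again, each $\kappa_i$ lifts to a map $a_i\colon U_i\to P$. Then
$$\nu(b_{ij})\,p_{ij}\,a_j=a_i\,p'_{ij} \tag{4}$$
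for some maps $b_{ij}\colon U_{ij}\to H$.

*Whenever two lifts satisfy (4), the maps $f_i=q(a_i)$ and $b_{ij}$ form a coboundary from $c(p)$ to $c(p')$.* Applying $q$ to (4) gives the first equation of (2). Expanding $a_ip'_{ik}$ in two ways gives the second:
$$\begin{aligned}
a_ip'_{ik}&=\nu(b_{ik})\,p_{ik}a_k=\nu\big(b_{ik}h_{ijk}\big)\,p_{ij}p_{jk}a_k,\\
a_ip'_{ik}&=\nu\big({}^{f_i}h'_{ijk}\big)\,a_ip'_{ij}p'_{jk}=\nu\big({}^{f_i}h'_{ijk}\;b_{ij}\;{}^{g_{ij}}b_{jk}\big)\,p_{ij}p_{jk}a_k.
\end{aligned}$$

### Step 3. $\Phi$ is surjective

Let $(g,h)$ be a $\mathcal G$-cocycle. Regard $h_{ijl}$ as $E$-valued, and put
$$e_{ij}=\langle h_{ijl}\rangle_l\colon U_{ij}\to E,\qquad p_{ij}=e_{ij}\,g_{ij}.$$
Averaging the second equation of (1) over $l$ gives
$$e_{ij}\;{}^{g_{ij}}e_{jk}=e_{ik}\,h_{ijk}.$$
Since $\nu(H)$ commutes with $E$, it follows that
$$\nu(h_{ijk})\,p_{ij}p_{jk}=e_{ik}\,h_{ijk}\,\nu(h_{ijk})\,g_{ij}g_{jk}=e_{ik}\,t(h_{ijk})\,g_{ij}g_{jk}=p_{ik}.$$
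So $p$ is a lift and $c(p)=(g,h)$.

### Step 4. $\Phi$ is injective

Suppose $c(p)\sim c(p')$. After refining, there is a coboundary $(f,b)$ from $c(p)$ to $c(p')$. Put
$$p''_{ij}=f_i^{-1}\,\nu(b_{ij})\,p_{ij}\,f_j.$$
This is a lift with $\pi p''\sim\pi p$. By Step 2 with $a_i=f_i$, the same pair $(f,b)$ is a coboundary from $c(p)$ to $c(p'')$. The equations (2) determine $(g',h')$ from $(g,h)$ and $(f,b)$, so $c(p'')=c(p')$. Replacing $p$ by $p''$, we may therefore assume that $c(p)=c(p')=(g,h)$.

Write $p_{ij}=e_{ij}g_{ij}$ and $p'_{ij}=e'_{ij}g_{ij}$. The maps $d_{ij}=p_{ij}(p'_{ij})^{-1}$ take values in $E$. By (3),
$$p_{ij}\,d_{jl}\,(p'_{ij})^{-1}=\nu(h_{ijl})^{-1}\,d_{il}\,\nu(h_{ijl})=d_{il}.$$
Equivalently,
$$e_{ij}\;{}^{g_{ij}}d_{jl}=d_{il}\,e'_{ij}.$$
Put $u_i=\langle d_{il}\rangle_l\colon U_i\to E$. Averaging over $l$ gives $e_{ij}\,{}^{g_{ij}}u_j=u_i\,e'_{ij}$, that is,
$$p_{ij}\,u_j=u_i\,p'_{ij}.$$
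Applying $\pi$ shows that $\pi p\sim\pi p'$. This proves the Theorem. ∎

## 5. Remarks

**1. Normalized cocycles.** In [BS], cocycles are taken to satisfy $g_{ii}=1$, and $h_{ijk}=1$ whenever two indices agree. This does not change the cohomology set. In Step 1 we may choose lifts with $p_{ii}=1$ and $p_{ji}=p_{ij}^{-1}$, and then $c(p)$ is normalized. Since $\Phi$ is surjective, every class has a normalized representative. Restrictions of normalized cocycles are normalized. Finally, a coboundary between normalized cocycles automatically has $b_{ii}=1$, by (2) with $i=j=k$.

**2. Concordance.** The space $M\times[0,1]$ is paracompact Hausdorff, and the bijections are natural. So the restrictions of a $\mathcal G$-cocycle on $M\times[0,1]$ to the two ends have the same class. Thus concordance agrees with Čech equivalence, as also observed in [BS] and [St].

**3. Comparison with the argument of [BS].** In our notation, [BS, §5.1] reduces the theorem to the bijectivity of
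$$q_*\colon\check H^1(M,\,H\xrightarrow{\nu}P)\to\check H^1(M,\,H\xrightarrow{t}G).$$
Injectivity is deduced there from an exact sequence of pointed sets. By itself, such a sequence controls only the fibre over the base point. Surjectivity is deduced from the splitting given by the identity of $H$ and the inclusion $G\subset P$. That pair is not a morphism of crossed modules unless $H$ is trivial, since $\nu(h)\neq t(h)$ in $P$ for $h\ne1$. The averages in Steps 4 and 3, respectively, supply what is needed at these two points.
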